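\documentclass[a4paper]{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\cost}{cost}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{problem}[theorem]{Problem}

\title{Tight Analysis of Complete Linkage Clustering in $\R^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the diameter $k$-clustering problem, a finite subset of $\R^d$ has to be split into $k$ clusters whose largest diameter is as small as possible.
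The agglomerative complete linkage algorithm is known to approximate this problem within a factor that depends only on $d$.
The best known factor is doubly exponential in $d$, and it has been open whether this is necessary.
We show that the worst-case factor is $\exp\bigl(\Theta(d)^{d/2}\bigr)$.
The upper bound holds for every norm and every $k$, and it halves the exponent of $d$ in the previous bound.
The lower bound holds already for the Euclidean norm, regardless of how ties are broken.
In addition, for every $\ell_p$-norm with $1\le p<\infty$, we give instances of dimension $O(\log k)$ on which the factor is $\Omega(k)$.

\vspace{1ex}\noindent\emph{Keywords:} hierarchical clustering, complete linkage, approximation guarantees, lower bounds
\end{abstract}

\section{Introduction}
A clustering divides a set of objects into groups of similar objects.
When the appropriate number of groups is not known in advance, one often computes a nested family of clusterings, one for each number $k$ of groups.
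Agglomerative algorithms build such a family from single objects by repeatedly joining two groups.
Among the oldest and most popular of them is \emph{complete linkage}, which always joins two groups whose union has the smallest diameter.

Complete linkage is the greedy algorithm for the \emph{diameter $k$-clustering problem}, in which the cost of a clustering is the largest diameter of a cluster.
It is therefore natural to compare the $k$-clustering that it computes with an optimal one.
In this paper, we determine how the worst ratio between their costs grows with the dimension of the input.

\subsection{Related work}
The first upper bound is due to Ackermann, Bl\"omer, Kuntze and Sohler~\cite{abks}.
For any norm on $\R^d$, they prove an approximation factor of $O\bigl(2^{3(42d)^d}\,d\log k\bigr)$.
For the agglomerative algorithms that minimize the radius or the discrete radius, their bounds are singly exponential and linear in $d$, respectively.
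Gro\ss wendt and R\"oglin~\cite{gr} removed the dependence on $k$ from these results.
They build on the bound from~\cite{abks} for the intermediate $2k$-clustering, so the term $2^{3(42d)^d}$ remains.

For general metrics, Dasgupta and Long~\cite{dlong} gave a lower bound of $\Omega(\log k)$.
Arutyunova, Gro\ss wendt, R\"oglin, Schmidt and Wargalla~\cite{agrsw} raised it to $\Omega(k)$ and proved an upper bound of $O(k^{1.59})$.
Dasgupta and Laber~\cite{dlaber} improved the latter to $O(k^{1.30})$.

For the $\ell_p$-norms with $p<\infty$, a lower bound of $\Omega((\log k)^{1/p})$ in dimension $O(k)$ is shown in~\cite{abks}.
We know of no stronger Euclidean lower bound, and of no lower bound for any norm that is superpolynomial in $d$.
The open problems in~\cite{abks} ask whether the doubly exponential dependence on $d$ can be improved, whether the differences between the three objectives are inherent, and whether $\Omega(\log k)$ is a lower bound for all $\ell_p$-norms.

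\subsection{Our contribution}
Let $\alpha(d)$ be the supremum of the approximation factor of complete linkage over all norms on $\R^d$, all inputs and all $k$.
Let $\alpha_p(d)$ be the same supremum for the $\ell_p$-norm alone.
Our main result (Theorems~\ref{upper} and~\ref{lower}) is that there are constants $c,C>0$ such that, for all sufficiently large $d$,
\[\exp\bigl((cd)^{d/2}\bigr)\le\alpha_2(d)\le\alpha(d)\le\exp\bigl((Cd)^{d/2}\bigr).\]
In other words, both $\ln\ln\alpha(d)$ and $\ln\ln\alpha_2(d)$ equal $\frac d2\ln d\pm O(d)$, whereas the previous upper bound was $d\ln d+O(d)$.
This settles the first of the three questions.
It also shows that the diameter objective is inherently worse than the two radius objectives.

The answer depends on the norm.
Every $\ell_p$-norm with $p<\infty$ admits a doubly exponential lower bound, but $\alpha_1(d)$ is only $2^{2^{\Theta(d)}}$ (Corollary~\ref{lp}).
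Finally, we answer the third question by a lower bound of $\Omega(k)$ for each of these norms, in dimension $O(\log k)$ (Theorem~\ref{linear}).
This matches the best known lower bound for general metrics.

The upper bound combines a refinement of the analysis in~\cite{abks}, an idea from~\cite{gr} and a polytope approximation theorem from~\cite{nnr}.
Most of the new work lies in the lower bounds.
As in~\cite{abks,agrsw}, we make the algorithm grow many clusters over the same region side by side.
The difficulty is to keep doubly exponentially many such clusters apart at every scale.

\section{Preliminaries and problem definitions}
Distances are measured in a norm $\|\cdot\|$ on $\R^d$, and balls are closed.
A \emph{$k$-clustering} of a finite set $X\subset\R^d$ is a partition of $X$ into $k$ non-empty clusters.
Its \emph{cost} is the largest diameter of a cluster.

\begin{problem}[diameter $k$-clustering]
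Given $X$ and $k\le|X|$, compute a $k$-clustering of $X$ of minimum cost.
We denote this cost by $\opt_k$.
\end{problem}

Complete linkage starts with the partition $\C_{|X|}$ of $X$ into single points.
It obtains $\C_i$ from $\C_{i+1}$ by merging two distinct clusters $A,B$ that minimize $\diam(A\cup B)$.
Ties may be broken in any way, and we call each possible sequence $\C_{|X|},\dots,\C_1$ a \emph{run}.
All our bounds hold for every run.

We use the standard volume estimates.
A ball of radius $r$ contains at most $(2r+1)^d$ points with pairwise distances at least $1$.
For $0<\varepsilon\le1$, it can be covered by at most $(3/\varepsilon)^d$ balls of radius $\varepsilon r$.
Consequently, if $X$ lies in a ball of radius $r$, then
\begin{equation}\label{cover}
\opt_k\le 6r\,k^{-1/d}.
\end{equation}
We also need the following two facts.

\begin{lemma}[Nasz\'odi, Nazarov and Ryabogin~\cite{nnr}]\label{polytope}
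Let $K\subset\R^d$ be a convex body with center of mass at the origin, and let $0<\delta<\frac12$.
There is a polytope $P$ with at most $e^{O(d)}\delta^{-(d-1)/2}$ vertices such that $(1-\delta)K\subseteq P\subseteq K$.
\end{lemma}

\begin{lemma}\label{signs}
For $N\ge2$ and $0<\eta<1$, there are $N$ vectors in $\{\pm1\}^n$, where $n=O(\eta^{-2}\log N)$, whose pairwise inner products have absolute value at most $\eta n$.
\end{lemma}
\begin{proof}
Choose the vectors independently and uniformly.
By Hoeffding's inequality, a given pair fails with probability at most $2e^{-\eta^2n/2}$.
A union bound completes the proof.
\end{proof}

If these vectors are scaled so that $\|2u\|_p^p=4$, then any two distinct ones satisfy $2-2\eta\le\|u\pm u'\|_p^p\le2+2\eta$.

\section{Analysis}
In this section, we prove the following upper bound.

\begin{theorem}\label{upper}
There is an absolute constant $C$ such that, for every norm on $\R^d$, every finite $X\subset\R^d$ and every $k\le|X|$, complete linkage satisfies
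\[\cost(\C_k)\le\exp\bigl((Cd)^{d/2}\bigr)\cdot\opt_k.\]
\end{theorem}

We derive it from a bound in terms of the number of linear functionals needed to approximate the norm.

\begin{proposition}\label{functionals}
Let $\delta:=\frac1{10d}$, and let $F$ be a finite set of linear functionals with
$(1-\delta)\|x\|\le\max_{f\in F}f(x)\le\|x\|$ for all $x\in\R^d$.
Let $S:=3^d(40d+1)^{|F|}$.
Then $\cost(\C_k)\le72S^2\cdot\opt_k$.
\end{proposition}

The case $k=|X|$ is trivial, so we scale the input to have $\opt_k=1$ and assume $\cost(\C_k)>1$.
We fix a run and an optimal $k$-clustering, whose clusters we call \emph{optimal}.
For $t\ge0$, let $\C(t)$ be the last clustering of the run with cost at most $t$.
The greedy rule gives the following.

\begin{observation}\label{greedy}
The union of two distinct clusters of $\C(t)$ has diameter greater than $t$.
If $t<\cost(\C_k)$, then $\C(t)$ refines $\C_{k+1}$.
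\end{observation}

We first restrict attention to a suitable part of the input.
We then bound the number of clusters of $\C(1)$ in this part, and finally show that this number halves whenever the cost grows by a constant factor.

\subsection{Connected instances}
Two sets are \emph{adjacent} if some optimal cluster meets both of them.
Adjacent sets satisfy $\diam(A\cup B)\le\diam(A)+\diam(B)+1$.
The next lemma is the reduction to connected instances from~\cite{abks}, in the form that we need.

\begin{lemma}\label{connected}
There is a non-empty union $Y$ of clusters of $\C_{k+1}$ with the following property.
Let $\ell$ be the number of optimal clusters that meet $Y$, and let $\cQ(t):=\{A\in\C(t)\mid A\subseteq Y\}$.
For every $t<\cost(\C_k)$, the family $\cQ(t)$ partitions $Y$ into more than $\ell$ clusters, each of which is adjacent to another one.
\end{lemma}
\begin{proof}
Consider the non-empty families $E\subseteq\C_{k+1}$ whose union meets fewer than $|E|$ optimal clusters.
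The family $\C_{k+1}$ is one of them.
Choose a minimal one, and let $Y$ be its union.
Then $|E|>\ell\ge1$.
No optimal cluster meets exactly one member of $E$, since deleting that member would contradict minimality.
Both assertions follow because $\cQ(t)$ refines $E$.
\end{proof}

\subsection{Analysis of the intermediate clustering}
In~\cite{abks}, the shape of a cluster is described by the small balls that it meets.
We record only its extent in the directions from $F$.
This is where the exponent of $d$ is halved.

\begin{lemma}\label{intermediate}
We have $|\cQ(1)|\le3S\ell$.
\end{lemma}
\begin{proof}
Let $\beta:=\frac{1+\delta}{1-\delta}$, so that $\beta^d\le e^{2/9}<\frac32$, and let $0<t\le1/\beta$.
Cover $Y$ by at most $\ell(3/t)^d$ balls of radius $t$.
For each $A\in\cQ(t)$, select one of these balls that meets $A$, and let $z$ be its center.
The \emph{type} of $A$ consists of $z$ and the integers
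\[\Bigl\lfloor\frac1{\delta t}\max_{a\in A}f(a-z)\Bigr\rfloor,\qquad f\in F.\]
As $\|a-z\|\le2t$ for all $a\in A$, these integers lie in $[-20d,20d]$.
Hence there are at most $S\ell t^{-d}$ types.

Suppose that $A$ and $B$ have the same type.
For $a\in A$, $b\in B$ and $f\in F$, we have
\[f(a)\le\max_{b'\in B}f(b')+\delta t\le f(b)+(1+\delta)t.\]
Thus $\diam(A\cup B)\le\beta t$.
By Observation~\ref{greedy}, at most one cluster of each type is still a cluster of $\cQ(\beta t)$.
Every other cluster of $\cQ(\beta t)$ contains at least two clusters of $\cQ(t)$, so
\[|\cQ(\beta t)|\le\tfrac12\bigl(|\cQ(t)|+S\ell t^{-d}\bigr).\]
For $n(t):=t^d|\cQ(t)|$, this yields $n(\beta t)\le\frac34(n(t)+S\ell)$.
Iterating from $t=\beta^{-i}$ gives $n(1)\le(\frac34)^i|X|+3S\ell$.
Now let $i\to\infty$.
\end{proof}

\subsection{Analysis of the remaining merge steps}
The following lemma is a variant of the argument by which Gro\ss wendt and R\"oglin~\cite{gr} removed the factor $\log k$.

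\begin{lemma}\label{halving}
If $t\ge0$ and $4t+3<\cost(\C_k)$, then $|\cQ(4t+3)|\le\frac12|\cQ(t)|$.
\end{lemma}
\begin{proof}
Call the clusters of $\cQ(t)$ \emph{pieces}, and call a piece \emph{idle} if it belongs to $\cQ(4t+3)$.
An idle piece $A$ also belongs to $\cQ(2t+1)$.
By Lemma~\ref{connected}, it is adjacent to another cluster $B(A)\in\cQ(2t+1)$.
Observation~\ref{greedy} has three consequences.
\begin{enumerate}
\item $B(A)$ contains at least two pieces, since otherwise $\diam(A\cup B(A))\le2t+1$.
\item $B(A)\notin\cQ(4t+3)$, since $\diam(A\cup B(A))\le3t+2$.
\item Distinct idle pieces $A,A'$ have $B(A)\ne B(A')$, since otherwise $\diam(A\cup A')\le t+1+(2t+1)+1+t=4t+3$.
\end{enumerate}
Assign each idle piece $A$ to the cluster of $\cQ(4t+3)$ that contains $B(A)$.
By the first item, that cluster is not an idle piece.
A non-idle cluster to which $b$ pieces are assigned contains at least $b+2$ pieces.
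This is clear for $b=0$, follows from the first two items for $b=1$, and follows from the first and third items for $b\ge2$.
Together with the assigned pieces, it therefore forms a group of $b+1$ clusters containing at least $2(b+1)$ pieces.
These groups partition $\cQ(4t+3)$.
\end{proof}

\subsection{Proof of Theorem~\ref{upper}}
Let $t_i:=2\cdot4^i-1$, so that $t_0=1$ and $t_{i+1}=4t_i+3$, and let $r:=\lceil\log_2(3S)\rceil$.
If $\cost(\C_k)>t_r$, then Lemmas~\ref{intermediate} and~\ref{halving} give $|\cQ(t_r)|\le\ell$, contrary to Lemma~\ref{connected}.
Hence $\cost(\C_k)\le t_r<72S^2$, which proves Proposition~\ref{functionals}.

Now apply Lemma~\ref{polytope} with $\delta=\frac1{10d}$ to the unit ball of the dual norm.
The vertices of the resulting polytope form a set $F$ as required by the proposition, and $|F|\le e^{O(d)}d^{d/2}$.
Therefore $\ln(72S^2)\le(Cd)^{d/2}$ for a suitable constant $C$.\qed

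\section{Lower bounds}
Throughout this section, $1\le p<\infty$.
Section~\ref{sec_lift} shows that a few additional coordinates allow us to prescribe the clusters from which the algorithm starts.
This already gives a doubly exponential lower bound in Section~\ref{sec_lp}.
Section~\ref{sec_euclid} contains the tight Euclidean construction, and Section~\ref{sec_linear} contains the bound that is linear in $k$.

\subsection{Forcing a hierarchy}\label{sec_lift}
\begin{observation}\label{force}
Let $\cP$ be a partition of the input that refines a partition $\cP'$.
Suppose that every set in $\cP'$ has diameter at most $D$, and that $\diam(A\cup B)>D$ whenever $A,B\in\cP$ lie in different sets of $\cP'$.
Then every run that computes $\cP$ also computes $\cP'$.
\end{observation}

Indeed, until $\cP'$ is reached, a merge inside a set of $\cP'$ is available, and it is cheaper than every merge between different sets.

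\begin{definition}
Let $0<\gamma\le1$.
A \emph{$\gamma$-hierarchy} of a finite set $X$ in an $\ell_p$-space consists of partitions $\cP_0,\dots,\cP_J$ of $X$, each refining the next, and numbers $D_0,\dots,D_J>0$ such that:
\begin{enumerate}
\item every set in $\cP_j$ has diameter at most $D_j$;
\item if $j\ge1$ and $A,B\in\cP_{j-1}$ lie in different sets of $\cP_j$, then $\|a-b\|^p\ge(1+\gamma)D_j^p$ for some $a\in A$ and $b\in B$.
\end{enumerate}
\end{definition}

The definition does not ask that the algorithm ever computes $\cP_0$.
The next lemma takes care of this.

\begin{lemma}\label{lift}
Let $X$ have a $\gamma$-hierarchy, and let $Z:=(25/\gamma)^{1/p}D_0$.
Suppose that every ball of radius $Z$ around a point of $X$ contains at most $\Delta$ points of $X$, where $\Delta\ge16$.
Then there are $n=O_p(\log\log\Delta)$ and finite sets $Y_x\subset\R^n$, $x\in X$, with the following properties.
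Each $Y_x$ has diameter at least $D_0$ and lies in the ball of radius $13D_0$ around the origin.
Moreover, writing $A^*:=\bigcup_{x\in A}\{x\}\times Y_x$, every run on $X^*$ in the $\ell_p$-norm computes the clustering $\{A^*\mid A\in\cP_J\}$.
\end{lemma}
\begin{proof}
Call the sets of $\cP_0$ \emph{cells}, and call two points of $X$ \emph{close} if their distance is at most $Z$.
Let $N:=\lceil2\log_2\Delta\rceil$.
By greedy coloring, there are labels $\sigma(x)\in\{\pm1\}^N$ such that distinct close points have different labels.
Each cell has at most $\Delta$ points.
Hence there are also labels $\tau(A)\in\{\pm1\}^N$ such that distinct cells containing close points have different labels.

\emph{The sets $Y_x$.}
Lemma~\ref{signs} provides vectors $u_1,\dots,u_N$ in dimension $O(\log N)$ with $\|2u_a\|^p=4$ and $\|u_a\pm u_b\|^p\in[1.998,2.002]$ for $a\ne b$.
For $1\le i\le I$, let
\[w_i:=(2/3)^{I-i}D_0^p,\qquad W_i:=w_1+\dots+w_i,\qquad W_0:=0.\]
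Then $W_i\le3w_i$ for all $i\ge1$, and $W_i\ge2.9w_i$ for $i\ge10$.
We choose $I\ge11$ so large that $2.02W_{10}<\|x-x'\|^p$ for all distinct $x,x'\in X$.

Consider words $s=(s_1,\dots,s_I)$ over the alphabet $\{\pm u_1,\dots,\pm u_N\}$.
For two words, put $\chi(s,s'):=\sum_iw_i\chi_i$, where $\chi_i=0$ if $s_i=s_i'$, $\chi_i=4$ if $s_i=-s_i'$, and $\chi_i=2$ otherwise.
Let $\R^n$ consist of $G+1$ blocks of coordinates, numbered $0,\dots,G$.
Define $\psi(s)\in\R^n$ as the sum of the vectors $w_i^{1/p}s_i$, where the $i$-th vector is placed in block $i\bmod G$ for $i<I$, and in block $G$ for $i=I$.
If $G$ is a large enough constant depending on $p$, then
\begin{equation}\label{psi}
0.99\,\chi(s,s')\le\|\psi(s)-\psi(s')\|^p\le1.01\,\chi(s,s').
\end{equation}
To see this, fix a block in which the words differ, and let $i$ be its largest index with $s_i\ne s_i'$.
Non-zero differences of letters have norms in $[1,4]$, and successive weights in the block have ratio $(2/3)^G$.
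So the contributions of the block to $\chi(s,s')$ and to $\|\psi(s)-\psi(s')\|^p$ are $w_i\chi_i$ and $w_i\|s_i-s_i'\|^p$, up to factors that tend to $1$ as $G\to\infty$.

For a label $\sigma$, let $S_\sigma:=\{\sigma_au_a\mid 1\le a\le N\}$.
This set contains no two opposite letters.
However, if $\sigma\ne\sigma'$, then some letter of $S_\sigma$ is opposite to a letter of $S_{\sigma'}$.
For a point $x$ in the cell $A$, define
\[Y_x:=\{\psi(s)\mid s_1,\dots,s_{I-1}\in S_{\sigma(x)},\ s_I\in S_{\tau(A)}\}.\]
Varying $s_I$ shows that $\diam(Y_x)\ge D_0$.

Let $E:=(2\max_s\|\psi(s)\|)^p$.
By the triangle inequality, the maximum is attained by every word with $s_1=\dots=s_{I-1}$.
Thus \eqref{psi} gives $3.96W_I\le E\le4.04W_I<12.5D_0^p$, which implies the claimed bound on the norms.
Furthermore,
\begin{equation}\label{exact}
\max\{\|y-y'\|^p\mid y\in Y_x,\ y'\in Y_{x'}\}=E\quad\text{if $x,x'$ are close and lie in different cells.}
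\end{equation}
We now apply Observation~\ref{force} in three stages.

\emph{Forming the sets $\{x\}^*$.}
Let $\cQ_i$ group the points $(x,\psi(s))$ according to $x$ and $s_{i+1},\dots,s_I$.
Then $\cQ_0$ consists of single points and $\cQ_I$ consists of the sets $\{x\}^*$.
By \eqref{psi}, the sets of $\cQ_i$ satisfy $\diam^p\le2.02W_i$.
Let $A,B\in\cQ_{i-1}$ lie in different sets of $\cQ_i$, and let $x,x'$ be their points of $X$.
We claim that $\diam(A\cup B)^p>2.02W_i$.
\begin{itemize}
\item If $x=x'$, then $A$ and $B$ differ in a letter of index greater than $i$.
Choosing different letters at all indices below $i$ gives $\chi\ge2W_{i-1}+2w_{i+1}=2W_i+w_i\ge\frac73W_i$.
\item If $x\ne x'$ and either $i\le10$ or $x,x'$ are not close, then already $\|x-x'\|^p>2.02W_i$.
\item Otherwise $\sigma(x)\ne\sigma(x')$ and $W_i\le1.52W_{i-1}$.
Choosing opposite letters at all indices below $i$ gives $\chi\ge4W_{i-1}\ge2.6W_i$.
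\end{itemize}
The claim follows from \eqref{psi}, so every run computes $\cQ_I$.

\emph{Forming the cells.}
Within a cell $A$, the last letters are never opposite.
Hence
\[\diam(A^*)^p\le D_0^p+1.01(4W_I-2w_I)=4.04W_I-1.02w_I\le3.7W_I.\]
If $x,x'$ lie in different cells, then $\diam(\{x,x'\}^*)^p\ge E>3.7W_I$.
For close points this follows from \eqref{exact}, and for the others from $Z^p>E$.
So every run computes $\{A^*\mid A\in\cP_0\}$.

\emph{Following the hierarchy.}
Let $j\ge1$.
Every $A\in\cP_j$ has $\diam(A^*)^p\le D_j^p+E$.
Let $a,b$ be points as in the second condition of the definition.
If they are close, then \eqref{exact} gives $\diam(\{a,b\}^*)^p>D_j^p+E$.
If not, the same inequality holds because
\[\|a-b\|^p-D_j^p\ge\frac{\gamma}{1+\gamma}\|a-b\|^p\ge\frac\gamma2Z^p>E.\]
The lemma follows by induction on $j$.
\end{proof}

\subsection{$\ell_p$-metrics in dimension $d$}\label{sec_lp}
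\begin{corollary}\label{lp}
For every fixed $1\le p<\infty$, we have $\alpha_p(d)\ge2^{2^{\Omega(d)}}$ as $d\to\infty$.
Moreover, $\alpha_1(d)=2^{2^{\Theta(d)}}$.
\end{corollary}
\begin{proof}
Apply Lemma~\ref{lift} to $X=\{\frac1k,\frac2k,\dots,1\}\subset\R$, with $J=0$, singleton cells, $D_0=\gamma=1$ and $\Delta=k$.
We can take $k=2^{2^{\Omega(d)}}$ while keeping $1+n\le d$.
The computed $k$-clustering of $X^*$ has cost at least $1$.
Since $X^*$ lies in a ball of radius $14$, inequality \eqref{cover} gives $\opt_k\le84k^{-1/d}$.
This proves the lower bound.
The upper bound for $p=1$ is Proposition~\ref{functionals}, with $F$ consisting of the $2^d$ sign vectors.
\end{proof}

\subsection{Euclidean metric in dimension $d$}\label{sec_euclid}
\begin{theorem}\label{lower}
There is a constant $c>0$ such that, for every sufficiently large $d$, there are a finite subset of Euclidean $\R^d$ and a number $k$ for which every run satisfies
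\[\cost(\C_k)\ge\exp\bigl((cd)^{d/2}\bigr)\cdot\opt_k.\]
\end{theorem}

The construction starts with $k$ almost coinciding copies of a grid in $\R^m$, where $m$ is close to $d$.
Halving one coordinate at a time divides each copy into a binary tree of boxes.
We want the algorithm to follow these trees and never to mix the copies.
For this purpose, we use a few additional coordinates to attach two long spikes to each box, pointing in opposite directions.
The tips of the spikes lie above points close to a sphere in the grid.
This sphere has room for $\Omega(m)^{m/2}$ well separated directions, and each direction can be allotted to either spike.
Sibling boxes use the same allotment, and all other boxes use different ones.
Two boxes with different allotments have opposite tips above opposite points of their spheres.
This increases the diameter of their union by a factor $1+\Theta(1/m)$, which is just enough to prevent their merge.

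In this section $\|\cdot\|$ is the Euclidean norm, $m$ is sufficiently large, and asymptotic notation refers to $m\to\infty$.
Put
\[\lambda:=2^{1/m},\quad T:=2m\lceil\log_2m\rceil,\quad t:=\lceil\log_2T\rceil+3,\quad h:=\lambda^{-t-1},\quad\eta:=m^{-1/4}.\]
Then $1-h=O(\frac{\log m}m)$ and $\lambda^{-T}\le m^{-2}$.
In particular, each of $\eta(1-h)$, $(1-h)^2$ and $\lambda^{-T}$ is $o(1/m)$.
Let $b_i$, $i\in\Z$, be the standard basis vectors of $\R^m$, indexed modulo $m$.
Summing a geometric series in each coordinate shows that
\begin{equation}\label{coordinates}
\Bigl\|\sum_{i\le j}a_i\lambda^ib_i\Bigr\|_\infty\le2\lambda^j\max_i|a_i|.
\end{equation}

\subsubsection{A set of directions}
For $u\in\{\pm1\}^T$, let $y(u):=\sum_{r=1}^Tu_r\lambda^{1-r}b_{1-r}$.

\begin{lemma}\label{code}
There are an absolute constant $c_0>0$, a number $R\in[1,4m]$ and a set $U\subseteq\{\pm1\}^T$ of size $N\ge(c_0m)^{m/2}$ such that:
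\begin{enumerate}
\item no word in $U$ has $t-1$ consecutive equal letters;
\item $R-1\le\|y(u)\|^2\le R$ for all $u\in U$;
\item $\|y(u)\pm y(u')\|\ge60$ for all distinct $u,u'\in U$.
\end{enumerate}
\end{lemma}
\begin{proof}
At most a fraction $T2^{2-t}\le\frac12$ of all words violates the first condition.
By \eqref{coordinates}, we have $\|y(u)\|^2\le4m$.
So for some $R$, at least $2^T/(8m)$ words satisfy the first two conditions.

Each coordinate of $y(u)$ is a signed binary expansion with $T/m$ digits and leading weight in $(\frac12,1]$.
Hence the axis-parallel cubes of side $2^{1-T/m}$ centered at the points $y(u)$ are disjoint.
They have volume $2^{m-T}$ and circumradius at most $1$.
A ball of radius $60$ therefore contains at most $2^{T-m}V$ of the points, where $V\le(2\pi e\cdot61^2/m)^{m/2}$ is the volume of a ball of radius $61$.
Select words greedily, each time discarding all $u'$ for which $y(u')$ is within distance $60$ of $y(u)$ or $-y(u)$.
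This yields at least $2^m/(16mV)$ words.
\end{proof}

\subsubsection{The input set}
Let $\mu:=\lfloor N/(4m)\rfloor$, $k:=2^\mu$ and $J:=m\mu$, so that $\lambda^J=k$.
An \emph{address} is a tuple $\omega=(\kappa,\omega_J,\dots,\omega_1)$ with $\kappa\in\{1,\dots,k\}$ and $\omega_i\in\{\pm1\}$.
We read its letters from position $J$ down to position $1$.
A \emph{box of level $j$} consists of all addresses with given values of $\kappa,\omega_J,\dots,\omega_{j+1}$.
The boxes form $k$ binary trees.

There are fewer than $k2^{J+1}\le2^{\lfloor N/2\rfloor}\le\binom N{\lfloor N/2\rfloor}$ boxes.
We can thus assign pairwise different sets $U_P\subset U$ of size $\lfloor N/2\rfloor$ to the boxes $P$.
Define
\[U_P^{+1}:=\{\pm u\mid u\in U_P\},\qquad U_P^{-1}:=\{\pm u\mid u\in U\setminus U_P\}.\]

Let $w$ be the word consisting of $t-1$ letters $+1$ followed by one letter $-1$.
Let $j_0:=t+T+1$, which is less than $J$ for large $m$, and let $j_0\le q<J$.
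We say that \emph{$q$ claims position $i$ in $\omega$} if
\begin{itemize}
\item $q-t-T\le i\le q-t-1$,
\item $(\omega_{q-1},\dots,\omega_{q-t})=w$, and
\item $(\omega_{q-t-1},\dots,\omega_i)$ is a prefix of a word in $U_P^{\omega_q}$, where $P$ is the box of level $q+1$ containing $\omega$.
\end{itemize}
The positions claimed by $q$, if any, form an interval starting at $q-t-1$.
Whether $q$ claims $i$ depends only on $\kappa,\omega_J,\dots,\omega_i$.
No position is claimed twice.
Indeed, if $q>q'$ both claimed $i$, then $w$ would occur a second time in $(\omega_{q-1},\dots,\omega_i)$, contrary to the first property in Lemma~\ref{code}.

By Lemma~\ref{signs}, there are unit vectors $e_q$ in dimension $O(\sqrt m\log m)$, periodic in $q$ with period $2T$, such that
\begin{equation}\label{orthogonal}
|\langle e_q,e_{q'}\rangle|\le\eta\qquad\text{if }0<|q-q'|<2T.
\end{equation}
Set $g_i(\omega):=\omega_qe_q$ if $q$ claims $i$ in $\omega$, and $g_i(\omega):=0$ if $i$ is unclaimed.
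We call $\lambda^i-\lambda^{i-1}$ the \emph{weight} of position $i$.
The set $X$ consists of the points
\[z(\omega):=\bigl(\kappa,\ x(\omega),\ 20\sqrt m\,\varphi(\omega)\bigr),\quad\text{where}\quad x(\omega):=\sum_{i=1}^J\omega_i\lambda^ib_i,\quad\varphi(\omega):=\sum_{i=1}^J(\lambda^i-\lambda^{i-1})g_i(\omega).\]
The coordinates of $x(\omega)$ are signed binary expansions with smallest weight at least $1$.
So different addresses give points at distance at least $1$, and we identify boxes with subsets of $X$.

For a word $u\in\{\pm1\}^T$, write $y_q(u):=\sum_{r=1}^Tu_r\lambda^{q-t-r}b_{q-t-r}$.
This is $\lambda^{q-t-1}y(u)$ after a cyclic shift of the coordinates that depends only on $q$.
Finally, let
\[\Gamma:=4h^2(400m+R),\qquad\text{so that}\qquad1600m-O(\log m)\le\Gamma\le1616m.\]

\subsubsection{Distances between and within boxes}
In both of the following proofs, all lengths and weights are divided by $\lambda^j$, and $H$ denotes $\lambda^{q-t-1}$ in these units.

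\begin{lemma}\label{between}
Let $j_0<j\le J$, and let $A,B$ be boxes of level $j-1$ with different parents.
Then there are $\omega\in A$ and $\omega'\in B$ with $\|z(\omega)-z(\omega')\|^2\ge(\Gamma-2400)\lambda^{2j}$.
\end{lemma}
\begin{proof}
Let $q:=j-1$, so that $H=h/\lambda$.
The contributions of the positions above $q$ to $x$ and $\varphi$ are constant on $A$, and we denote them by $x_A$ and $\varphi_A$.
Define $x_B$ and $\varphi_B$ likewise.
After interchanging $A$ and $B$ if necessary, we have $\langle\varphi_A-\varphi_B,e_q\rangle\ge0$.

Let $P,P'$ be the parents of $A,B$, and choose $u\in U_P\setminus U_{P'}$.
Both $u$ and $-u$ belong to $U_P^{+1}\cap U_{P'}^{-1}$.
Put $v:=x_A-x_B+2\lambda^qb_q$.
Replacing $u$ by $-u$ if necessary, we may assume $\langle v,y_q(u)\rangle\ge0$.
Starting at position $q$, let $\omega\in A$ read $+1,w,u$ and let $\omega'\in B$ read $-1,w,-u$.
Let the two addresses agree in all later positions.
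Then
\[\|x(\omega)-x(\omega')\|^2=\|v+2y_q(u)\|^2\ge4H^2(R-1).\]

Next, consider $\langle\varphi(\omega)-\varphi(\omega'),e_q\rangle$.
The positions above $q$ make a non-negative contribution.
The positions $q,\dots,q-t$ have total weight at most $1-h$ and can be claimed only by indices in $(q,q+t+T]$.
By \eqref{orthogonal}, they contribute at least $-2\eta(1-h)$.
The next $T$ positions are claimed by $q$ in both addresses and contribute $2H(1-\lambda^{-T})$.
The remaining positions have total weight at most $\lambda^{-T}$.
Hence $\|\varphi(\omega)-\varphi(\omega')\|\ge2H-o(1/m)$, and
\[\|z(\omega)-z(\omega')\|^2\ge4H^2(400m+R-1)-o(1)\ge\lambda^{-2}\Gamma-5\ge\Gamma-\frac{2\ln2}m\,\Gamma-5\ge\Gamma-2400.\qedhere\]
\end{proof}

\begin{lemma}\label{within}
Let $j_0\le j\le J$.
Any two addresses $\omega,\omega'$ in the same box of level $j$ satisfy $\|z(\omega)-z(\omega')\|^2\le(\Gamma-2800)\lambda^{2j}$.
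\end{lemma}
\begin{proof}
The first coordinates agree, and the contributions of the positions above $j$ cancel.
By \eqref{coordinates}, we have $\|x(\omega)-x(\omega')\|\le4\sqrt m$.

Call the positions in $(j-T,j]$ \emph{relevant}.
The indices that can claim them lie in $[j-T+t+2,\,j+t+T]$, so \eqref{orthogonal} applies to any two of them.
Let $a_q$ and $a_q'$ be the total weights of the relevant positions claimed by $q$ in $\omega$ and $\omega'$, respectively.
Then $\sum_qa_q\le1$ and $\sum_qa'_q\le1$.
Put $v_q:=\omega_qa_q-\omega_q'a_q'$ and $v:=\sum_qv_qe_q$.
The positions up to $j-T$ have total weight at most $\lambda^{-T}$, so
\[\|\varphi(\omega)-\varphi(\omega')\|^2\le\|v\|^2+o(1/m).\]
If $\|v\|^2\le3.9$, the squared distance is at most $1560m+16m+o(1)$, and we are done.

Assume $\|v\|^2>3.9$.
Since $\sum_q|v_q|\le2$, we have $\|v\|^2\le2\max_q|v_q|+4\eta$.
So we can fix an index $q$ with $a:=|v_q|\ge1.9$.
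This forces $a_q,a_q'\ge0.9$, $\omega_q\ne\omega_q'$ and $a=a_q+a_q'$.
In particular, $s:=j-q\ge0$ and $H=h\lambda^{-s}$.
By symmetry, let $\omega_q=+1$ and $\omega_q'=-1$.
Let $l+1$ and $l'+1$ be the lowest relevant positions claimed by $q$ in $\omega$ and $\omega'$, and put $\zeta:=\lambda^l+\lambda^{l'}$.
Then $a=2H-\zeta$, and hence $H\ge0.95$.

\emph{The spike coordinates.}
Let $\theta:=2h-a$.
Then $\theta\le0.1$ and
\[\theta=2H(\lambda^s-1)+\zeta\ge1.3\,s/m+\zeta.\]
The absolute values of the coefficients of $v$ other than $v_q$ sum to at most $2-a=\theta+2(1-h)$.
Using \eqref{orthogonal} and $a^2=4h^2-\theta(2h+a)\le4h^2-3.8\theta$, we get
\begin{align*}
\|v\|^2&\le a^2+4\eta(2-a)+(2-a)^2\\
&\le4h^2-3.8\theta+4\eta\theta+2\theta^2+o(1/m)\le4h^2-3.5\theta+o(1/m).
\end{align*}
Therefore,
\begin{equation}\label{spike}
400m\|\varphi(\omega)-\varphi(\omega')\|^2\le1600h^2m-1820s-1400m\zeta+o(1).
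\end{equation}

\emph{The grid coordinates.}
Let $P,P'$ be the boxes of level $q+1$ containing $\omega,\omega'$.
Let $u\in U_P^{+1}$ and $u'\in U_{P'}^{-1}$ be words that witness the claims on the positions $l+1$ and $l'+1$.
Put $y:=y_q(u)$ and $y':=y_q(u')$.
The two occurrences of $w$ cancel, so we can write
\[x(\omega)-x(\omega')=(f+y-y')+r,\qquad f:=\sum_{i=q}^j(\omega_i-\omega_i')\lambda^ib_i.\]
After $w$, the address $\omega$ agrees with $u$ down to position $l+1$, and $\omega'$ agrees with $u'$ down to position $l'+1$.
Hence \eqref{coordinates} gives $\|r\|\le4\sqrt m\,\zeta$.
It also shows that every coordinate of $f+y-y'$ has absolute value at most $4$.
Since $f$ has at most $s+1$ non-zero coordinates, we obtain
\begin{align}
\|x(\omega)-x(\omega')\|^2&\le\|f+y-y'\|^2+8\sqrt m\,\|r\|\notag\\
&\le\|y-y'\|^2+16(s+1)+32m\zeta\notag\\
&\le4h^2R-\|y+y'\|^2+16(s+1)+32m\zeta.\label{grid}
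\end{align}
The last step uses the parallelogram law and $\|y\|^2,\|y'\|^2\le H^2R\le h^2R$.

Adding \eqref{spike} and \eqref{grid} yields
\[\|z(\omega)-z(\omega')\|^2\le\Gamma+16-1804s-\|y+y'\|^2+o(1).\]
For $s\ge2$, this is less than $\Gamma-2800$.
For $s\le1$, we have $q+1\ge j$ and thus $P=P'$.
Then $u$ and $u'$ arise from distinct words of $U$, and Lemma~\ref{code} gives $\|y+y'\|^2\ge3600H^2>3200$.
The claim follows in this case as well.
\end{proof}

\subsubsection{Proof of Theorem~\ref{lower}}
By Lemmas~\ref{between} and~\ref{within}, the boxes of levels $j_0,\dots,J$ form a $\gamma$-hierarchy of $X$ with $D_j^2=(\Gamma-2800)\lambda^{2j}$ and $\gamma=\frac1{5m}$.
Its lowest level has $D_{j_0}=m^{O(1)}$, so the radius $Z$ in Lemma~\ref{lift} is $m^{O(1)}$.
As the points of $X$ have pairwise distances at least $1$, the lemma applies with $\Delta=m^{O(m)}$.
It adds $O(\log m)$ coordinates, and the total dimension of $X^*$ is $m+O(\sqrt m\log m)$.
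For $m:=d-\lceil d^{2/3}\rceil$ and large $d$, we may therefore regard $X^*$ as a subset of $\R^d$.

Every run on $X^*$ computes the $k$-clustering given by the $k$ boxes of level $J$.
Changing the letter $\omega_J$ shows that its cost is at least $2\lambda^J=2k$.
On the other hand, all points of $X^*$ have norm $O(\sqrt m\,k)$, so \eqref{cover} gives $\opt_k=O(\sqrt m\,k^{1-1/d})$.
The approximation factor is thus $\Omega(k^{1/d}/\sqrt d)$.
Finally,
\[\log_2k^{1/d}=\frac1d\Bigl\lfloor\frac N{4m}\Bigr\rfloor\qquad\text{and}\qquad N\ge(c_0m)^{m/2}\ge2^{-O(d)}d^{d/2},\]
because $d^{d-m}=2^{o(d)}$.
This proves the theorem for a suitable $c>0$.\qed

\medskip
The bound extends to every larger value of $k$ by adding distant isolated points.

\subsection{$\ell_p$-metrics in dimension $O(\log k)$}\label{sec_linear}
\begin{theorem}\label{linear}
There is an absolute constant $c>0$ such that, for every $1\le p<\infty$ and $k\ge2$, there is a finite set in $\R^d$ with $d=O_p(\log k)$ on which every run in the $\ell_p$-norm satisfies $\cost(\C_k)\ge ck\cdot\opt_k$.
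\end{theorem}
\begin{proof}
Constants in this proof may depend on $p$ unless they are called absolute.
Let $J:=\lceil k^p\rceil$.
For a suitable integer $\Lambda=k^{O(1)}$, choose positive multiples $L_0,\dots,L_J$ of $1/\Lambda$ with $|L_j^p-(j+4)|\le0.01$.
Then $L_{j-1}<L_j\le2L_{j-1}$.

Take $k$ complete binary trees with leaves at level $0$ and roots at level $J$.
A node $A$ of level $j$ receives an interval $I_A$ of length $L_j$.
Each root receives $[0,L_J]$, and the two children of a node receive its leftmost and rightmost subintervals of the required length.
These two subintervals cover the interval of their parent.
All endpoints lie in $G:=\Lambda^{-1}\Z\cap[0,L_J]$.

Give the nodes $P$ distinct labels $\sigma_P\in\{\pm1\}^N$, where $N=k^{O(1)}$.
By Lemma~\ref{signs}, there are vectors $u_{q,z,a}$ in dimension $O(\log k)$, indexed by $0\le q<J$, $z\in G$ and $1\le a\le N$, such that $\|2u\|^p=3$ for each of them and $\|u\pm u'\|^p\le1.55$ for any two distinct ones.
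Each node $A$ of level $q<J$, with parent $P$, creates the points
\[\bigl(z',\ \sigma_P(a)\,u_{q,z,a},\ \varepsilon\bigr)\qquad\text{for all }z\in G,\quad1\le a\le N,\quad z'\in\{z,z+L_q\}\cap I_A.\]
The last coordinate $\varepsilon\in[0,0.01]$ is chosen differently for all created points.
We assign each such point to a leaf below $A$ whose interval contains $z'$ (to $A$ itself if $q=0$).
Let $X$ be the set of all points, and let $\cP_j$ group them by the level-$j$ ancestor of their leaf.
We claim that this is a $\gamma$-hierarchy with $D_j^p=j+5.6$ and $\gamma=\frac1{3(J+6)}$.

Consider two points in the same set of $\cP_j$.
If their middle components are not opposite, the $p$-th power of their distance is at most $L_j^p+1.55+0.01\le j+5.6$.
If they are opposite, the points have the same index $(q,z,a)$ and were created by nodes of level $q$ with different parents.
Hence $q\le j-2$.
Their first coordinates differ by $0$ or $L_q$, so the $p$-th power of their distance is at most $L_q^p+3.01\le j+5.6$.

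Now let $A,B$ be nodes of level $q=j-1$ with different parents, and let $z_A\le z_B$ be the left endpoints of their intervals.
If $z_B\le z_A+L_q$, choose an index $a$ at which the labels of the parents differ.
Then $A$ creates a point at $z_A$ and $B$ creates a point at $z_A+L_q$ whose middle components are $u_{q,z_A,a}$ and $-u_{q,z_A,a}$ in some order.
The $p$-th power of their distance is at least $L_q^p+3\ge j+5.99$.
If $z_B>z_A+L_q$, then the points created at $z_A$ and $z_B+L_q$ give at least $(2L_q)^p\ge j+5.99$.
This proves the claim.

Apply Lemma~\ref{lift} with $\Delta=\max(16,|X|)\le2^{k^{O(1)}}$, which adds $O(\log k)$ coordinates.
Every run on $X^*$ computes one cluster for each tree, and each of these clusters has diameter at least $L_J\ge k$.
However, the first coordinate ranges over an interval of length at most $k+6$, and the vector of all other coordinates has norm bounded by an absolute constant.
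Cutting this interval into $k$ equal parts shows that $\opt_k$ is bounded by an absolute constant.
\end{proof}

\section{Open problems}
The following questions remain.
\begin{itemize}
\item Theorems~\ref{upper} and~\ref{lower} leave a gap between the constants $c$ and $C$, and the lower bound is only meaningful for large $d$.
What are the exact approximation factors in small dimensions?
\item In terms of $k$ alone, the Euclidean approximation factor now lies between $\Omega(k)$ and the bound $O(k^{1.30})$ from~\cite{dlaber}.
Is it linear?
\item What is the correct dependence on $d$ for the agglomerative algorithm that minimizes the radius?
\end{itemize}

\end{document}
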